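\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RRpn}{\mathbb{R}_{\geq 0}^n}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\DR}{\mathrm{R}}
\newcommand{\GR}{\mathrm{Gr}}
\newcommand{\Ntph}{\Gamma_{+}(f)}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\inpro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
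\DeclareMathOperator{\supp}{supp}

\title[Milnor monodromies and circle actions]
{Milnor monodromies and circle actions for non-isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of T.~Saito on Newton non-degenerate singularities: outside an explicit finite set of eigenvalues, the reduced cohomology of the Milnor fiber lies in the middle degree, and its weight filtration is a monodromy filtration. We work on the toric variety of the normal fan without resolving it. Circle actions show that the nearby cycles for these eigenvalues vanish wherever the fiber over the origin meets the rest of the zero set. Both theorems follow from the resulting direct sum decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Milnor fiber of an isolated hypersurface singularity has reduced cohomology in one degree only \cite{Mil}. This is why an alternating invariant, such as the monodromy zeta function computed by Varchenko \cite{Var}, determines the characteristic polynomial of the monodromy. For a non-isolated singularity, several degrees may contribute and cancel. Adapting an idea of Takeuchi and Tib\u{a}r \cite{TT}, T.~Saito \cite{Sai} showed that in the non-degenerate case this can happen only for an explicit finite set of eigenvalues. The purpose of this paper is to give a simpler proof of his result.

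Let $n\geq 2$, let $f\in\CC[x_1,\dots,x_n]$ be non-constant with $f(0)=0$, and put $V=f^{-1}(0)$. Write $F_{f,0}$ for the Milnor fiber at $0$ and $\Phi_j$ for the monodromy on $H^j(F_{f,0};\CC)$. A subscript $\lambda$ indicates the generalized $\lambda$-eigenspace. The exceptional eigenvalues form a finite set $R_f$ which depends only on the Newton polyhedron $\Ntph$ (Definition~\ref{Rf}). The main theorem is \cite[Theorem~1.1]{Sai}.

\begin{thm}[see Theorem~\ref{main1}]\label{intro1}
If $f$ is non-degenerate at $0$ and $\lambda\notin R_f$, then
\[\tl{H}^{j}(F_{f,0};\CC)_{\lambda}=0\qquad(j\neq n-1).\]
\end{thm}

The same argument gives its Hodge-theoretic companion \cite[Theorem~1.3]{Sai}.

\begin{thm}[see Theorem~\ref{main2}]\label{intro2}
If moreover $\lambda\neq1$, the weight filtration induces on $H^{n-1}(F_{f,0};\CC)_{\lambda}$ the monodromy filtration centered at $n-1$.
\end{thm}

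The condition $\lambda\neq1$ is automatic unless $f$ is convenient. It is not written in the statement in \cite{Sai}, but for convenient $f$ it is necessary (Remark~\ref{one}).

The proof in \cite{Sai} rests on its Proposition~4.3, which says that the costalk and the stalk at $0$ of the nearby cycle complex $\psi_{f,\lambda}$ agree. To prove this, one passes to a smooth subdivision of the normal fan of $\Ntph$ and breaks up the nearby cycles by the weight filtration and the primitive decomposition. Each piece is extended from the complement of the exceptional fiber, and the compactly supported cohomology of the extension is computed orbit by orbit with the K\"unneth formula. We know of no other proof in the literature.

Our proof needs none of these steps. Let $\pi\colon X\to\CC^n$ be the toric modification given by the normal fan itself. Write $\pi^{-1}(V)=E\cup D$, where $E=\pi^{-1}(0)$ and $D$ is the closure of the rest. For $\lambda\notin R_f\cup\{1\}$ there are two steps.
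\begin{enumerate}
\item Near each point of $E\cap D$, the function $f\circ\pi$ is a unit times a function which is homogeneous for a circle action, of a degree $d$ with $\lambda^d\neq1$. So $\psi_{f\circ\pi,\lambda}$ has zero stalk there.
\item Hence $\psi_{f\circ\pi,\lambda}$ is the direct sum of its restrictions to $E$ and to $D$. The direct image of the first summand is a shifted perverse sheaf supported at a point, so it lies in one degree.
\end{enumerate}
It matters that $X$ is left singular, since subdividing the fan can destroy the vanishing in (1) (Remark~\ref{subdiv}).

Several ingredients come from earlier work. The circle action argument is Milnor's for weighted homogeneous polynomials \cite[\S9]{Mil}. The local form of $f\circ\pi$ on $X$ is known; Bultot and Nicaise \cite{BN} express it as log smoothness and use it to compute motivic zeta functions. M.~Saito \cite[Theorem~1]{Des} describes the class of the Milnor cohomology in a Grothendieck ring by local systems on the orbits of $X$, with the same eigenvalues as in our Proposition~\ref{vanish}. Perversity is a standard source of vanishing theorems for Milnor fibers; see \cite[\S6.1]{Dim} and \cite{DS}. Finally, the idea of deducing Theorem~\ref{intro2} from a direct summand supported at $0$ appears in \cite[Remark~4.10]{Sai}, where it is credited to discussions with C.~Sabbah. There the summand is obtained from the comparison of stalk and costalk. Our contribution is to obtain it directly from the pointwise vanishing on $E\cap D$. No result of \cite{Sai} is used.

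\section{Milnor fibration}

We first fix the notation for Newton polyhedra. Write $f=\sum_\alpha c_\alpha x^\alpha$ and $\supp f=\{\alpha\mid c_\alpha\neq0\}$. All faces are non-empty.

\begin{defi}
The \textit{Newton polyhedron} $\Ntph$ is the convex hull of $\supp f+\RRpn$. We call $f$ \textit{convenient} if $\Ntph$ meets every coordinate axis. We call $f$ \textit{non-degenerate at $0$} if, for each compact face $F$ of $\Ntph$, zero is a regular value of $f_F=\sum_{\alpha\in F}c_\alpha x^\alpha$ on $(\CC^*)^n$.
\end{defi}

Let $F$ be a compact face, and $M_F$ the lattice of integral points in its linear span. There is a unique primitive linear form on $M_F$ with a constant positive value on $F$. This value is the \textit{lattice distance} $d_F$. Since $\ZZ^n/M_F$ is free, the form extends to $\ZZ^n$. Thus there is a vector $a_F\in\ZZ^n$, whose entries may have either sign, such that
\begin{equation}\label{aF}
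\inpro{a_F}{\alpha}=d_F\qquad(\alpha\in F).
\end{equation}

\begin{defi}[\cite{Sai}]\label{Rf}
A compact face of $\Ntph$ is \textit{extremal} if it lies in a non-compact proper face which is not contained in $\partial\RRpn$. Put
\[R_f=\{\lambda\in\CC\mid \lambda^{d_F}=1\text{ for some extremal face }F\}.\]
\end{defi}

Next we recall nearby cycles; see \cite[\S4.2]{Dim}. Let $g$ be a regular function on a complex algebraic variety $X$, possibly singular, with its classical topology. For an open set $U\subset X$ put
\[\tl{U}_g=\{(q,s)\in U\times\CC\mid g(q)=e^{2\pi\sqrt{-1}s}\}.\]
The nearby cycle complex $\psi_g=\psi_g(\CC_X)$ is the restriction to $g^{-1}(0)$ of the derived direct image of the constant sheaf under $\tl{X}_g\to X$. In particular,
\begin{equation}\label{stalk}
H^j(\psi_g)_p=\varinjlim_{U\ni p}H^j(\tl{U}_g;\CC).
\end{equation}
The deck transformation $s\mapsto s+1$ induces the monodromy $T$ of $\psi_g$. There is a finite decomposition $\psi_g=\bigoplus_\lambda\psi_{g,\lambda}$ into generalized eigenspaces of $T$, compatible with stalks and direct images. For $g=f$ and $p=0$, the space \eqref{stalk} is $H^j(F_{f,0};\CC)$ and $T$ induces $\Phi_j$. (With the opposite convention it induces $\Phi_j^{-1}$. This does not affect the theorems, as $R_f$ is stable under inversion.)

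We use two general facts, which hold for every non-constant $f$.
\begin{enumerate}
\item[(N1)] If $\pi\colon X\to\CC^n$ is proper and is an isomorphism over $\CC^n\setminus V$, then $\psi_{f,\lambda}\simeq\DR\pi_*\psi_{f\circ\pi,\lambda}$, compatibly with $T$. This is proper base change \cite[Proposition~4.2.11]{Dim}.
\item[(N2)] The complex $\calP=\psi_f[n-1]$ is a perverse sheaf on $V$ \cite[\S10.3]{KS}.
\end{enumerate}
We write $\calP_\lambda=\psi_{f,\lambda}[n-1]$. The following lemma is our only computation of nearby cycles.

\begin{lem}\label{circle}
Let $p\in g^{-1}(0)$ and $d\geq1$. Let the circle $S^1\subset\CC^*$ act continuously on an open neighborhood of $p$, fixing $p$. Suppose that $g=ug_0$ near $p$, where $u$ and $g_0$ are holomorphic and
\[u(p)\neq0,\qquad g_0(t\cdot q)=t^dg_0(q)\quad(t\in S^1).\]
Then $(\psi_{g,\lambda})_p=0$ whenever $\lambda^d\neq1$.
\end{lem}

\begin{proof}
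Write $u=e^{2\pi\sqrt{-1}w}$ near $p$. For small $U$, the map $(q,s)\mapsto(q,s-w(q))$ identifies $\tl{U}_g$ with $\tl{U}_{g_0}$ and commutes with deck transformations. So we may assume $g=g_0$. As $S^1$ is compact, it suffices to take invariant neighborhoods $U$ in \eqref{stalk}. For these,
\[(q,s)\longmapsto(e^{2\pi\sqrt{-1}\theta}\cdot q,\ s+\theta d)\qquad(0\leq\theta\leq1)\]
is a homotopy from the identity of $\tl{U}_g$ to the $d$-th power of the deck transformation. Hence $T^d$ is the identity on every $H^j(\psi_g)_p$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{intro2}. Let $N$ be a nilpotent endomorphism of an object of an abelian category. Its \textit{monodromy filtration centered at $c$} is the unique finite increasing filtration $W_\bullet$ such that $NW_k\subset W_{k-2}$ for all $k$ and $N^k\colon\GR^W_{c+k}\to\GR^W_{c-k}$ is an isomorphism for $k\geq0$. By uniqueness, it is compatible with $N$-stable direct sum decompositions. We take for $N$ the logarithm of the unipotent part of $T$. Let $j_0\colon\{0\}\to V$ be the inclusion. The following are basic properties of mixed Hodge modules \cite{MHM}.
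\begin{enumerate}
\item[(H1)] $\calP$ is the complexified perverse sheaf of a mixed Hodge module $\calM$, whose weight filtration is the monodromy filtration of $N$ centered at $n-1$. The mixed Hodge structure on $H^{n-1}(F_{f,0};\QQ)$ is by definition $H^0j_0^*\calM$.
\item[(H2)] Morphisms of mixed Hodge modules are strict for the weight filtrations.
\end{enumerate}

\section{The toric modification}

From now on $f$ is non-degenerate at $0$. We refer to \cite{Ful} for toric varieties. For a face $F$ of $\Ntph$, let $\sigma_F$ be the cone of those $a\in\RRpn$ for which $\inpro{a}{\cdot}$ attains its minimum over $\Ntph$ at every point of $F$. Then $\sigma_F^\perp$ is the linear space parallel to $F$. These cones form the normal fan $\Sigma_0$, which subdivides $\RRpn$. Let $X$ be its toric variety and $\pi\colon X\to\CC^n$ the induced proper morphism. Put
\[g=f\circ\pi,\qquad E=\pi^{-1}(0),\qquad D=\overline{g^{-1}(0)\setminus E}.\]
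Each face $F$ gives an affine chart of $X$ and a closed orbit in that chart:
\[X_F=\Spec\CC[\sigma_F^\vee\cap\ZZ^n]\ \supset\ O_F=\Spec\CC[\sigma_F^\perp\cap\ZZ^n].\]
Restriction to $O_F$ kills the monomials with exponent outside $\sigma_F^\perp$. We have $O_F\subset\overline{O_G}$ if and only if $F\subset G$. The fiber $E$ is the union of the orbits $O_F$ for which $\sigma_F$ meets $\RR^n_{>0}$, that is, for which $F$ is compact.

\begin{lem}\label{iso}
The morphism $\pi$ is an isomorphism over $\CC^n\setminus V$.
\end{lem}

\begin{proof}
The open sets $\{x^\alpha\neq0\}$ with $\alpha\in\supp f$ cover $\CC^n\setminus V$. Such a set is the chart of $\CC^n$ given by the face $\tau=\RRpn\cap\alpha^\perp$ of $\RRpn$. Every $a\in\tau$ attains its minimum over $\Ntph$, namely $0$, at $\alpha$. So $\tau$ lies in a single cone of $\Sigma_0$ and is not subdivided. Hence $\pi$ is an isomorphism over this chart.
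\end{proof}

\begin{prop}\label{vanish}
If $\lambda\notin R_f\cup\{1\}$, then $(\psi_{g,\lambda})_p=0$ for every $p\in E\cap D$.
\end{prop}

\begin{proof}
Let $F$ be the compact face with $p\in O_F$, and choose a vertex $v$ of $F$. Since $\Ntph-v\subset\sigma_F^\vee$, the function $h=\sum_\alpha c_\alpha x^{\alpha-v}$ is regular on $X_F$, and
\[g=x^vh,\qquad h|_{O_F}=x^{-v}f_F.\]

\smallskip
\noindent\textit{Case 1: $h(p)\neq0$.}
We first check that $F$ is extremal. Near $p$, the set $g^{-1}(0)$ is the zero set of $x^v$. It is therefore the union of the divisors $\overline{O_G}$, where $G$ runs over the facets containing $F$ whose primitive inner normal $\rho_G$ satisfies $\inpro{\rho_G}{v}>0$. Since $p\in D$, one of these divisors is not contained in $E$, and its facet $G$ is not compact. As $v\in G$ and $\inpro{\rho_G}{v}>0$, the affine hull of $G$ is not a coordinate hyperplane. So $G\not\subset\partial\RRpn$ and $F$ is extremal. In particular $\lambda^{d_F}\neq1$.

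Let $S^1$ act on $X$ through the one-parameter subgroup $a_F$ of the torus. By \eqref{aF}, $a_F$ vanishes on $\sigma_F^\perp$, so the action fixes $O_F$ pointwise. Also by \eqref{aF}, $x^v$ is homogeneous of degree $d_F$. Apply Lemma~\ref{circle} with $u=h$, $g_0=x^v$ and $d=d_F$.

\smallskip
\noindent\textit{Case 2: $h(p)=0$.}
A complement to $\sigma_F^\perp\cap\ZZ^n$ in $\ZZ^n$ gives a decomposition $X_F=O_F\times Y$. Here $Y$ is an affine toric variety with a fixed point $o$, and the closed orbit is $O_F\times\{o\}$. Accordingly $x^v=u(z)m(y)$, where $u$ is an invertible monomial on $O_F$ and $m$ is a monomial on $Y$.

The pull-back of $h|_{O_F}$ under the surjection $(\CC^*)^n\to O_F$ is $x^{-v}f_F$. By non-degeneracy, the differential of $h|_{O_F}$ at $p$ is therefore non-zero. Choose local coordinates $z_1,\dots,z_k$ on $O_F$, centered at $p$, with $(\partial h/\partial z_1)(p)\neq0$. Then
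\[(z,y)\longmapsto(h(z,y),z_2,\dots,z_k,y)\]
is an isomorphism of germs $(X,p)\to(\CC^k\times Y,(0,o))$. Indeed, embed $Y$ in an affine space, extend $h$, and apply the inverse function theorem; the map does not change $y$, so it preserves the condition $y\in Y$.

Let $S^1$ act near $p$ by rotating the coordinate $h$ and fixing $z_2,\dots,z_k,y$. Then $g=ug_0$, where $g_0=hm$ is homogeneous of degree $1$. Since $\lambda\neq1$, Lemma~\ref{circle} applies.
\end{proof}

\begin{rem}\label{subdiv}
The proposition can fail for a subdivision of $\Sigma_0$. For $f=x_1^2x_2x_3$ we have $X=\CC^3$ and $R_f=\{1\}$. After blowing up the origin, the exceptional divisor has multiplicity $4$ and meets a component of multiplicity $2$. The eigenvalue $-1$ occurs at the general point of their intersection.
\end{rem}

\section{Main theorem}

\begin{thm}\label{main1}
Let $f$ be non-degenerate at $0$ and $\lambda\notin R_f$. Then $\tl{H}^j(F_{f,0};\CC)_\lambda=0$ for all $j\neq n-1$.
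\end{thm}

Both this theorem and the next follow from one decomposition.

\begin{prop}\label{split}
For $\lambda\notin R_f\cup\{1\}$ there is a $T$-stable decomposition of perverse sheaves
\[\calP_\lambda=\calA\oplus\calB,\]
where $\calA$ is supported in $\{0\}$ and the stalk $\calB_0$ is zero.
\end{prop}

\begin{proof}
Put $\calG=\psi_{g,\lambda}[n-1]$. For a closed set $Z\subset g^{-1}(0)$, let $\calG_Z$ be the restriction of $\calG$ to $Z$, extended by zero. We have $g^{-1}(0)=E\cup D$, and $\calG_{E\cap D}=0$ by Proposition~\ref{vanish}. So the restriction morphism
\[\calG\longrightarrow\calG_E\oplus\calG_D\]
is an isomorphism on every stalk. It commutes with $T$. By Lemma~\ref{iso} and (N1), we obtain $\calP_\lambda=\calA\oplus\calB$ with $\calA=\DR\pi_*\calG_E$ and $\calB=\DR\pi_*\calG_D$. The first summand is supported in $\pi(E)=\{0\}$. Since $\pi$ is proper, $\calB_0=\DR\Gamma(E\cap D;\calG)=0$. Both are perverse, being direct summands of the perverse sheaf $\calP$ of (N2).
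\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $\lambda\neq1$, Proposition~\ref{split} gives
\[\tl{H}^j(F_{f,0};\CC)_\lambda=H^{j-n+1}(\calP_\lambda)_0=H^{j-n+1}(\calA)_0.\]
A perverse sheaf supported at a point is a vector space placed in degree $0$. So this group vanishes for $j\neq n-1$.

The remaining case $\lambda=1\notin R_f$ is the classical one. Here no face is extremal. Thus every facet of $\Ntph$ is compact or lies in a coordinate hyperplane, since otherwise its vertices would be extremal. Compact facets have strictly positive normals, so $\Ntph$ meets every coordinate axis. A convenient non-degenerate polynomial has at most an isolated critical point at $0$ \cite{Kou}. Hence $F_{f,0}$ is homotopy equivalent to a bouquet of $(n-1)$-spheres \cite{Mil}.
\end{proof}

We now turn to the weight filtration.

\begin{thm}\label{main2}
Let $f$ be non-degenerate at $0$ and $\lambda\notin R_f\cup\{1\}$. Put $H=H^{n-1}(F_{f,0};\CC)$, with its weight filtration $W_\bullet H$. Then $W_\bullet H\cap H_\lambda$ is the monodromy filtration of $N$ on $H_\lambda$ centered at $n-1$.
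\end{thm}

\begin{proof}
Adjunction gives a morphism of mixed Hodge modules $\calM\to j_{0*}H^0j_0^*\calM$. Let $r\colon\calP\to H$ be its complexified morphism of perverse sheaves, where we regard $H$ as a sheaf supported at $0$. Adjunction is natural, so $r$ commutes with $T$ and maps each $\calP_\mu$ to $H_\mu$. On $\calP_\lambda=\calA\oplus\calB$, it kills $\calB$ and maps $\calA$ isomorphically onto $H_\lambda$.

By (H1), $W_\bullet\calP$ is the direct sum of the monodromy filtrations, centered at $n-1$, of $\calA$, $\calB$ and the $\calP_\mu$ with $\mu\neq\lambda$. By (H2), $W_kH\cap\operatorname{Im}r=r(W_k\calP)$. Since $H_\lambda\subset\operatorname{Im}r$, we get
\[W_kH\cap H_\lambda=r(W_k\calP)\cap H_\lambda=r(W_k\calA).\]
The isomorphism $r\colon\calA\to H_\lambda$ commutes with $N$, so the right-hand side is the monodromy filtration of $H_\lambda$ centered at $n-1$.
\end{proof}

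\begin{rem}\label{one}
If $1\notin R_f$, we saw that $f$ is convenient and has at most an isolated critical point at $0$. The weight filtration on $H_1$ is then the monodromy filtration centered at $n$ \cite{Ste}, as is also recalled in \cite[\S2]{Sai}. For instance, $f=x_1^2+x_2^2$ has $R_f=\emptyset$, and $H=H_1$ is one-dimensional of weight $2$. So $\lambda=1$ must be excluded from Theorem~\ref{main2}.
\end{rem}

\begin{rem}
The proofs also apply to a convergent power series $f$, over a small ball around $0$. By Dickson's lemma, $f$ is a finite sum $\sum_i x^{\alpha_i}f_i$ with $\alpha_i\in\supp f$ and $f_i$ convergent. So $h=\sum_i x^{\alpha_i-v}(f_i\circ\pi)$ is holomorphic near $O_F$, which is all that Proposition~\ref{vanish} requires. For Theorem~\ref{main2} one uses analytic mixed Hodge modules, as in \cite[Remark~4.11]{Sai}.
\end{rem}

\section{Applications}

The formulas for Jordan blocks and for the Hodge spectrum in \cite[\S5]{Sai} are derived from the two theorems above and an independent computation of the motivic Milnor fiber. We do not repeat them. We record only the formula for multiplicities, and use it to illustrate Proposition~\ref{split}.

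For $\emptyset\neq I\subset\{1,\dots,n\}$, let $\mathcal{F}_I$ be the set of compact faces of $\Ntph$ of dimension $|I|-1$ contained in the coordinate subspace $\RR^I$. Let $\mathrm{Vol}_\ZZ(F)$ be the normalized lattice volume of $F$.

\begin{cor}[{\cite[Corollary~1.2]{Sai}}]\label{mult}
For $\lambda\notin R_f\cup\{1\}$,
\[\dim H^{n-1}(F_{f,0};\CC)_\lambda=\sum_{I}(-1)^{n-|I|}\sum_{F\in\mathcal{F}_I,\ \lambda^{d_F}=1}\mathrm{Vol}_\ZZ(F).\]
\end{cor}

\begin{proof}
Both sides vanish for $\lambda=0$. Otherwise, take the order at $t=\lambda^{-1}$ in Varchenko's formula \cite{Var}
\[\prod_j\det(1-t\Phi_j)^{(-1)^j}=\prod_I\prod_{F\in\mathcal{F}_I}(1-t^{d_F})^{(-1)^{|I|-1}\mathrm{Vol}_\ZZ(F)}.\]
By Theorem~\ref{main1}, only $j=n-1$ contributes on the left.
\end{proof}

\begin{ex}
Let $f=x_1^2x_2^5+x_1^4x_2^2+x_1^9$ and $\lambda=-1$. The only extremal face is the vertex $(2,5)$, so $R_f=\{1\}$. The two compact edges have volume $1$ and lattice distances $16$ and $18$, and the vertex $(9,0)$ has lattice distance $9$. Corollary~\ref{mult} gives $\dim\calA_0=2$. On the other hand, $f$ vanishes to order $2$ along $\{x_1=0\}$, so $\calB$ has non-zero stalks at points arbitrarily close to $0$. Thus both summands in Proposition~\ref{split} can be non-zero, and $0$ need not be isolated in the support of $\calP_\lambda$.
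\end{ex}

\begin{thebibliography}{99}

\bibitem{BN} E.~Bultot and J.~Nicaise, \textit{Computing motivic zeta functions on log smooth models}, arXiv:1610.00742.

\bibitem{Dim} A.~Dimca, \textit{Sheaves in Topology}, Universitext, Springer, 2004.

\bibitem{DS} A.~Dimca and M.~Saito, \textit{Some consequences of perversity of vanishing cycles}, Ann. Inst. Fourier \textbf{54} (2004), 1769--1792.

\bibitem{Ful} W.~Fulton, \textit{Introduction to Toric Varieties}, Ann. of Math. Studies 131, Princeton Univ. Press, 1993.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \textit{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{Kou} A.~G.~Kouchnirenko, \textit{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{Mil} J.~Milnor, \textit{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

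\bibitem{MHM} M.~Saito, \textit{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem{Des} M.~Saito, \textit{Descent of nearby cycle formula for Newton non-degenerate functions}, arXiv:2004.12367.

\bibitem{Sai} T.~Saito, \textit{Milnor monodromies and mixed Hodge structures for non-isolated hypersurface singularities}, arXiv:1710.05307.

\bibitem{Ste} J.~H.~M.~Steenbrink, \textit{Mixed Hodge structure on the vanishing cohomology}, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{TT} K.~Takeuchi and M.~Tib\u{a}r, \textit{Monodromies at infinity of non-tame polynomials}, arXiv:1208.4584.

\bibitem{Var} A.~N.~Varchenko, \textit{Zeta-function of monodromy and Newton's diagram}, Invent. Math. \textbf{37} (1976), 253--262.

\end{thebibliography}

\end{document}
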